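\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\image}{\operatorname{im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Mp}{\mathrm{Mp}_2(\Z)}
\newcommand{\II}{{I\!I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf Isotropic lifts for the Weil representation\\[2mm]
and quadratic spaces over finite fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
M\"uller classified the discriminant forms for which every modular form for the Weil representation is a sum of lifts from smaller discriminant forms. His proof treats odd primes and the prime $2$ by different methods and ends with a computer calculation. We give a short proof which needs no computer. One argument, valid for all primes $p$, shows that the answer is given by an inequality for a quadratic space over $\F_p$, with a single exceptional space.

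\vspace*{0.25cm}
\noindent
Keywords: Weil representation, discriminant forms, isotropic lifts, finite quadrics

\vspace*{1cm}
\begin{tabular}{rl}
1 & Introduction \\
2 & Definitions \\
3 & Reduction to the group ring \\
4 & Span of the lifts \\
5 & Main theorem
\end{tabular}
\vspace*{0.6cm}

\section{Introduction}

Let $D$ be a discriminant form and $\mathrm{M}_k(D)$ the space of modular forms of weight $k\in\frac12\Z$ for its Weil representation. Each isotropic subgroup $H\subset D$ gives rise to a lift $\uparrow_H:\mathrm{M}_k(H^\bot/H)\to\mathrm{M}_k(D)$. We call a modular form \emph{old} if it is a sum of such lifts with $H\neq0$. In \cite{M} M\"uller proved that forms which are not old exist precisely when $D$ is of \emph{small type}, a notion defined by lists of Jordan symbols (see Section \ref{sec:main}). The purpose of this paper is to give a simpler proof of his theorem.

Our proof works with an intrinsic condition in place of the lists. For a prime $p$ the group
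\[ V_p(D)=\{\mu\in D\mid p\mu=0,\ p\q(\mu)=0\bmod 1\} \]
is a possibly degenerate quadratic space over $\F_p$. The radical $\rad V$ of a quadratic space $V$ consists of the isotropic vectors orthogonal to all of $V$. We call $V$ \emph{small} if
\[ \dim V+\dim\rad V\leq5 \]
or if $V$ is the sum of a two-dimensional radical and an anisotropic plane. Evaluating the two dimensions on the Jordan components shows that $D$ is of small type if and only if all $V_p(D)$ are small (Proposition \ref{prp:lists}). We then obtain \cite[Theorem 5.1]{M} as Theorem \ref{thm:main}:

\medskip

{\em For every discriminant form $D$ and every weight $k$, the space $\mathrm{M}_k(D)$ is the sum of the spaces $\uparrow_H(\mathrm{M}_k(H^\bot/H))$, where $H$ runs through the isotropic subgroups with $H^\bot/H$ of small type. If $D$ itself is of small type, then some modular form for $D$ is not old.}

\medskip

The first result in this direction is due to Werner \cite{Wr}, who showed that all forms are old if $D$ has level $N$ and order at least $N^9$. The only proof of the full classification known to us is the one in \cite{M}. It studies, for individual $\gamma\in D$, whether the basis vector $e^\gamma$ of the group ring $\C[D]$ is a sum of lifts. For odd $p$ this is done by a case analysis, which includes an explicit linear combination of three families of lifts for $p^{-4}q^{\pm1}$. For $p=2$ the question is translated into the bipartiteness of certain graphs. Three enumerations and a comparison lemma reduce it to finitely many cases, and these are decided with Magma.

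We outline our argument. As in \cite{M}, the problem is to decide when the lifts span $\C[D]$ (Section \ref{sec:reduction}). Two observations settle this for all primes at once.

The first is that the span of the lifts is a subrepresentation of $\C[D]$. Because of this it suffices to test the $e^\gamma$ with $\gamma$ orthogonal to one fixed isotropic element of order $p$ (Lemma \ref{lem:generate}). If $V_p(D)$ is not small, the element can be chosen so that all these $e^\gamma$ are covered by a one-line identity. The difficult basis vectors never have to be considered.

The second is that every small space embeds in the same six-dimensional space $W$. The isotropic lines and planes of $W$ form the generalized quadrangle $Q^-(5,p)$. A standard function on this quadrangle yields a non-zero vector orthogonal to all lifts, by one formula for all small spaces (Proposition \ref{prp:small}). This replaces both the case analysis and the computer calculation.

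Several ingredients come from earlier work. The identity (\ref{eq:plane}) goes back to Werner, see \cite[Lemma 4.1]{M} and \cite[Proposition 7.1]{MS}. Lemma \ref{lem:generate} uses the generators $S$ and $T$ in the way Bruinier does in his newform theory \cite[Section 3]{Br2}. The function $f_x-f_y$ in Proposition \ref{prp:small} is familiar in finite geometry. For non-orthogonal $x$ and $y$ its reduction modulo $p$ is a codeword described in \cite[Section 6]{PSV}. The vector obtained from it extends a construction for anisotropic elements of odd prime order in \cite[Lemma 4.5 and Proposition 4.7]{M}. We prove all of these statements in the form in which we need them, and we assume no result of \cite{M}.

\section{Definitions}\label{sec:def}

We fix the notation and collect some standard facts. For discriminant forms and the Weil representation we refer to \cite{Bo}, \cite{Br1} and \cite{N}.

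\medskip

Throughout, $D$ denotes a discriminant form. Thus $D$ is a finite abelian group equipped with a quadratic form $\q:D\to\Q/\Z$ whose bilinear form $(\beta,\gamma)=\q(\beta+\gamma)-\q(\beta)-\q(\gamma)$ is non-degenerate. It is the orthogonal sum of its Sylow subgroups $D_{(p)}$. An element or a subgroup is called \emph{isotropic} if $\q$ vanishes on it.

The elements of $\Mp$ are written as $(M,\phi)$, with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and $\phi$ a holomorphic square root of $c\tau+d$ on the upper half plane $\mathbb H$. The group is generated by $T=\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1\right)$ and $S=\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\sqrt\tau\right)$, and $Z=S^2=(-I,i)$ is central of order $4$. We give $\C[D]$ the scalar product for which the basis $(e^\gamma)_{\gamma\in D}$ is orthonormal and put $e(z)=\exp(2\pi iz)$. The \emph{Weil representation} is the unitary representation of $\Mp$ determined by
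\[ \rho_D(T)e^\gamma=e(\q(\gamma))e^\gamma,\qquad
\rho_D(S)e^\gamma=\frac{e(-\sign(D)/8)}{\sqrt{|D|}}\sum_{\beta\in D}e(-(\gamma,\beta))e^\beta. \]
For $k\in\frac12\Z$ the group $\Mp$ acts from the right on functions $F:\mathbb H\to\C[D]$ by
\[ (F|_k(M,\phi))(\tau)=\phi(\tau)^{-2k}\rho_D(M,\phi)^{-1}F(M\tau). \]
The space $\mathrm{M}_k(D)$ consists of the invariant holomorphic functions which remain bounded as $\operatorname{Im}\tau\to\infty$. Any linear map intertwining two Weil representations takes modular forms to modular forms.

If $H\subset D$ is an isotropic subgroup, the discriminant form $H^\bot/H$ has order $|D|/|H|^2$ and signature $\sign(D)$. The \emph{lift} $\uparrow_H:\C[H^\bot/H]\to\C[D]$ sends $e^{\gamma+H}$ to $\sum_{\mu\in H}e^{\gamma+\mu}$. For every $\gamma\in D$, orthogonality of characters gives
\begin{equation}\label{eq:S}
\rho_D(S)\sum_{\mu\in H}e^{\gamma+\mu}=\frac{e(-\sign(D)/8)}{\sqrt{|H^\bot/H|}}\sum_{\beta\in H^\bot}e(-(\gamma,\beta))e^\beta.
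\end{equation}
Hence $\uparrow_H$ commutes with $S$. It also commutes with $T$, so it intertwines the Weil representations. The isotropic subgroups of $H^\bot/H$ are the groups $K/H$ with $K\supset H$ isotropic. We have $(K/H)^\bot/(K/H)=K^\bot/K$, and the definition shows that
\begin{equation}\label{eq:trans}
\uparrow_H\circ\uparrow_{K/H}\ =\ \uparrow_K.
\end{equation}
We write $\image(\uparrow)$ for the sum of the images of all $\uparrow_H$ with $H\neq0$. It is a subrepresentation of $\C[D]$.

\medskip

A \emph{quadratic space} is a finite-dimensional $\F_p$-vector space $V$ with a quadratic form $Q$. We allow $p=2$, and the bilinear form $b(x,y)=Q(x+y)-Q(x)-Q(y)$ may be degenerate. Again, vectors and subspaces on which $Q$ vanishes identically are called isotropic. A space is \emph{anisotropic} if $0$ is its only isotropic vector. We put
\[ \rad V=\{x\in V\mid b(x,V)=0,\ Q(x)=0\},\qquad \delta(V)=\dim V+\dim\rad V, \]
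and write $\oplus$ for orthogonal sums. We need three particular spaces:
\begin{itemize}
\item the line $O$ with $Q=0$,
\item the hyperbolic plane $U$, spanned by isotropic $u,u'$ with $b(u,u')=1$,
\item the anisotropic plane $E$, which is $\F_{p^2}$ with the norm form.
\end{itemize}
In this notation $V$ is \emph{small} if $\delta(V)\leq5$ or $V\cong O^2\oplus E$.

By Chevalley's theorem every quadratic space of dimension at least $3$ has a non-zero isotropic vector \cite[Chapter I, \S2]{Se}. An irreducible binary form is equivalent to a multiple of the norm form, and the norm is surjective. So every anisotropic space embeds in $E$. In a space with zero radical, every isotropic $u\neq0$ lies in a hyperbolic plane: choose $v$ with $b(u,v)=1$ and put $u'=v-Q(v)u$. Splitting off such planes from a complement of $\rad V$, we obtain the Witt decomposition
\begin{equation}\label{eq:witt}
V\cong O^l\oplus U^h\oplus E_0\quad\text{with }E_0\subset E,\qquad \delta(V)=2(l+h)+\dim E_0.
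\end{equation}

We identify $\frac1p\Z/\Z$ with $\F_p$. Then the restriction of $\q$ makes the group $V_p(D)=V_p(D_{(p)})$ from the introduction a quadratic space. It contains all isotropic elements of order $p$. Each $\gamma\in D$ defines a linear form $(\gamma,\cdot)$ on $V_p(D)$. Every linear form is of this kind, because characters of a subgroup extend to $D$ and $D$ is non-degenerate.

\section{Reduction to the group ring}\label{sec:reduction}

In this section we pass from modular forms to linear algebra. The statement is \cite[Theorem 3.4]{M}, for which we give a direct proof.

\begin{prp}\label{prp:reduction}
All modular forms for $D$, of all weights, are old if and only if $\image(\uparrow)=\C[D]$.
\end{prp}
\begin{proof}
Suppose that the sum of the lifts $\bigoplus_{H\neq0}\C[H^\bot/H]\to\C[D]$ is surjective. Its restriction to the orthogonal complement of its kernel is then an isomorphism of representations. Let $\sigma_H:\C[D]\to\C[H^\bot/H]$ be the components of the inverse. For $F\in\mathrm{M}_k(D)$ we have $\sigma_HF\in\mathrm{M}_k(H^\bot/H)$ and $F=\sum_{H\neq0}\uparrow_H(\sigma_HF)$, so $F$ is old.

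Now suppose that the subrepresentation $\image(\uparrow)^\bot$ is not zero. Old forms take their values in $\image(\uparrow)$, so it suffices to find a non-zero modular form with values in $\image(\uparrow)^\bot$. We use Poincar\'e series. Choose a common eigenvector $w\in\image(\uparrow)^\bot$ of $T$ and $Z$ of length $1$, and write
\[ \rho_D(T)w=e(m)w,\qquad \rho_D(Z)w=i^{-2k_0}w \]
with $m>0$ and $k_0\in\frac12\Z$. Let $k\in k_0+2\Z$ and $k\geq3$. Then $G(\tau)=e(m\tau)w$ is invariant in weight $k$ under $\Gamma_\infty=\langle T,Z\rangle$, and we can form
\[ P_k=\sum_{g\in\Gamma_\infty\backslash\Mp}G|_kg. \]
The cosets correspond to the coprime pairs $\pm(c,d)$, and the term belonging to $\pm(c,d)$ has length at most $|c\tau+d|^{-k}$. So the series converges locally uniformly and is bounded for $\operatorname{Im}\tau\geq1$. It defines a modular form with values in $\image(\uparrow)^\bot$. At $\tau=2i$ we have $|c\tau+d|\geq2$ whenever $c\neq0$. By dominated convergence $P_k(2i)\to G(2i)\neq0$ as $k\to\infty$, so $P_k\neq0$ for large $k$.
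\end{proof}

\section{Span of the lifts}\label{sec:span}

We now show that $\image(\uparrow)\neq\C[D]$ exactly when all the spaces $V_p(D)$ are small. Throughout this section $p$ is an arbitrary prime.

\subsection*{The case where $V_p(D)$ is not small}

The following lemma reduces the number of basis vectors that we have to consider.

\begin{lem}\label{lem:generate}
Let $\mu\in D$ be isotropic of order $p$. If a subrepresentation $R\subset\C[D]$ contains $e^\gamma$ for all $\gamma\in\mu^\bot$, then $R=\C[D]$.
\end{lem}
\begin{proof}
Let $\gamma\notin\mu^\bot$ and $v=\sum_{j\in\F_p}e^{\gamma+j\mu}$. By (\ref{eq:S}) the vector $\rho_D(S)v$ is supported on $\mu^\bot$. So it lies in $R$, and hence so does $v$. The summands of $v$ are eigenvectors of $\rho_D(T)$ with the pairwise distinct eigenvalues $e(\q(\gamma)+j(\gamma,\mu))$. Therefore each of them lies in $R$.
\end{proof}

\begin{prp}\label{prp:notsmall}
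If $V=V_p(D)$ is not small, then $\image(\uparrow)=\C[D]$.
\end{prp}
\begin{proof}
In (\ref{eq:witt}) we have either $l+h\geq3$, or $l+h=2$, $E_0=E$ and $h\geq1$. Since $O\subset U$, it follows that $V$ contains a subspace $\langle\mu\rangle\oplus X$, where $\mu\neq0$ is isotropic and
\[ X\cong O^2\qquad\text{or}\qquad X\cong U\oplus E. \]
Let $\gamma\in D$ be orthogonal to $\mu$. The space $X\cap\gamma^\bot$ has codimension at most $1$ in $X$, so it contains an isotropic vector $\nu\neq0$. This is obvious in the first case and follows from Chevalley's theorem in the second. Then $K=\langle\mu,\nu\rangle\cong(\Z/p\Z)^2$ is isotropic and orthogonal to $\gamma$. Each non-zero element of $K$ lies in exactly one of its $p+1$ subgroups of order $p$, so
\begin{equation}\label{eq:plane}
p\,e^\gamma=\Bigl(\sum_{H\subset K,\ |H|=p}\uparrow_H(e^{\gamma+H})\Bigr)-\uparrow_K(e^{\gamma+K}).
\end{equation}
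Thus $e^\gamma\in\image(\uparrow)$ for all $\gamma\in\mu^\bot$, and Lemma \ref{lem:generate} applies.
\end{proof}

\subsection*{The case where $V_p(D)$ is small}

Let
\[ W=U^2\oplus E=\langle u_1,u_1'\rangle\oplus\langle u_2,u_2'\rangle\oplus E. \]
The bilinear form of $W$ is non-degenerate, and $W$ is spanned by the isotropic vectors $u_i$, $u_i'$ and $a+u_1-Q(a)u_1'$ with $a\in E$. Moreover, $W$ has no isotropic subspace $X$ of dimension $3$. Indeed, with $L=\langle u_1,u_2\rangle$ the space $X\cap L^\bot=(X+L)^\bot$ would have dimension $1+\dim(X\cap L)$, whereas all isotropic vectors of $L^\bot=L\oplus E$ lie in $L$.

\begin{lem}\label{lem:embed}
Every small space $V$ can be embedded in $W$ in such a way that there are linearly independent isotropic vectors $x,y\in W\setminus V$ with $x-y\in V^\bot$.
\end{lem}
\begin{proof}
If $V\cong O^2\oplus E$, take $V=\langle u_1,u_2\rangle\oplus E$, $x=u_1'$ and $y=u_1'+u_2$.

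Otherwise $2(l+h)+\dim E_0\leq5$ in (\ref{eq:witt}), and we embed $V\subset U^{l+h}\oplus E_0\subset W$. Since $l+h\leq1$ or $\dim E_0\leq1$, the space $V^\bot$ contains a copy of $U$ or a non-zero vector of $E$. In particular it contains a vector $z$ with $Q(z)\neq0$. Choose an isotropic $x\in W$ with $b(x,z)\neq0$ and let
\[ y=x-\frac{b(x,z)}{Q(z)}z \]
be its reflection along $z$. Then $y$ is isotropic and $b(y,z)=-b(x,z)\neq0$, so neither $x$ nor $y$ lies in $V$. They are linearly independent because $Q(x-y)\neq0$.
\end{proof}

By a \emph{line} of $D$ we mean a coset $\beta+\langle\mu\rangle$, where $\mu$ is isotropic of prime order and $(\beta,\mu)=0$.

\begin{prp}\label{prp:small}
Let $D$ be a $p$-group for which $V=V_p(D)$ is small. Then there is a non-zero function $w:D\to\Z$ whose sum over every line of $D$ is zero.
\end{prp}
\begin{proof}
Choose $V\subset W$ and $x,y$ as in Lemma \ref{lem:embed}. We refer to the one-dimensional isotropic subspaces of $W$ as \emph{points} and define a function on them by
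\[ f_x(\langle a\rangle)=\begin{cases}
1-p&\text{if }\langle a\rangle=\langle x\rangle,\\
1&\text{if }\langle a\rangle\neq\langle x\rangle\text{ and }b(a,x)=0,\\
0&\text{if }b(a,x)\neq0.
\end{cases} \]
The sum of $f_x$ over the $p+1$ points of an isotropic plane $P\subset W$ is always $1$. For $x\in P$ this is clear. If $x\notin P$, then $x$ is not orthogonal to $P$, as $W$ has no isotropic subspace of dimension $3$. In this case exactly one point of $P$ is orthogonal to $x$.

Define $f_y$ in the same way and put $f=f_x-f_y$. Then $f$ sums to zero over every isotropic plane. It vanishes on the points contained in $V$, because $x,y\notin V$ and $x-y\in V^\bot$. Finally, $f(\langle x\rangle)\leq1-p<0$.

Choose $\gamma\in D$ with $(\gamma,\nu)=b(x,\nu)$ for all $\nu\in V$, and set
\[ w(\gamma+\nu)=f(\langle x+\nu\rangle)\qquad\text{for }\nu\in V\text{ with }Q(x+\nu)=0, \]
and $w=0$ elsewhere. Then $w(\gamma)\neq0$. A line of $D$ which meets the support of $w$ can be written as $\gamma+\nu+\langle\mu\rangle$ with $\mu,\nu\in V$ and
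\[ Q(x+\nu)=Q(\mu)=0,\qquad b(x+\nu,\mu)=(\gamma+\nu,\mu)=0. \]
So $x+\nu$ and $\mu$ span an isotropic plane of $W$. Its points are $\langle\mu\rangle$ and $\langle x+\nu+j\mu\rangle$ for $j\in\F_p$. Therefore
\[ \sum_{j\in\F_p}w(\gamma+\nu+j\mu)=\sum_{j\in\F_p}f(\langle x+\nu+j\mu\rangle)=-f(\langle\mu\rangle)=0. \qedhere \]
\end{proof}

Combining the two cases we obtain

\begin{thm}\label{thm:span}
Let $D$ be any discriminant form. Then $\image(\uparrow)\neq\C[D]$ if and only if $V_p(D)$ is small for every prime $p$.
\end{thm}
\begin{proof}
The condition is necessary by Proposition \ref{prp:notsmall}. If it holds, take a function $w_p$ on $D_{(p)}$ as in Proposition \ref{prp:small} for each $p$ dividing $|D|$, and put $w(\sum_p\gamma_p)=\prod_pw_p(\gamma_p)$. A line of $D$ with $p$ elements is the translate of a line of $D_{(p)}$ by an element of order prime to $p$. So $w$ sums to zero over all lines of $D$.

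Let $H\neq0$ be isotropic and $\beta\in H^\bot$. Decomposing $\beta+H$ into cosets of a subgroup of $H$ of prime order, we see that it is a disjoint union of lines. Hence the non-zero vector $\sum_\gamma w(\gamma)e^\gamma$ is orthogonal to every $\uparrow_H(e^{\beta+H})$, and thus to $\image(\uparrow)$.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to express Theorem \ref{thm:span} in terms of Jordan symbols. A discriminant form is an orthogonal sum of Jordan components, at most one for each prime power $q>1$ (see \cite[Chapter 15]{CS} and \cite[Section 2]{MS}). The component of exponent $q$ and rank $n$ is the group $(\Z/q\Z)^n$ with one of the following forms.
\begin{itemize}
\item For $q$ a power of an odd prime $p$, the component $q^{\epsilon n}$ has an orthogonal basis with norms $a_i/q$, where $\epsilon=\prod\leg{2a_i}{p}=\pm1$.
\item For $q$ even, $q_t^{\epsilon n}$ has an orthogonal basis with norms $t_i/2q$, where the $t_i$ are odd, $t=\sum t_i\bmod8$ and $\epsilon=\prod\leg{t_i}{2}$.
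\item For $q$ even, $q_\II^{\epsilon n}$ is an orthogonal sum of binary forms $xy/q$ and $(x^2+xy+y^2)/q$. These have signs $+$ and $-$ respectively, and $\epsilon$ is the product of the signs.
\end{itemize}

Following \cite[Section 5]{M}, we say that $D$ is of \emph{small type} if every $D_{(p)}$ is, in the following sense. For odd $p$ the $p$-groups of small type are
\begin{enumerate}[(i)]
\item those of rank at most $2$,
\item those of rank $3$ with a component of exponent $p$,
\item the forms $p^{-\epsilon2}q_1^{\pm1}q_2^{\pm1}$, with $\epsilon=\leg{-1}{p}$ and any powers $q_1,q_2\geq p$ of $p$,
\item the forms $p^{\pm5}$.
\end{enumerate}
A $2$-group is written as $A\oplus B$ with $A=C\oplus4_s^{\pm m}$. Here $C$ is the component of exponent $2$, of rank $n\geq0$, we allow $m=0$, and $B$ is the sum of the components $4_\II^{\pm n'}$ and those of exponent at least $8$. It is of small type if $B$ has rank $r\leq2$ and $A\in\mathcal D_{3-r}$. The following table gives the three lists $\mathcal D_j$ of \cite{M}. In its last three rows $C$ may be of either kind.
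\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
A&\mathcal D_1&\mathcal D_2&\mathcal D_3\\ \hline
2_\II^{\epsilon n}&\{0\},\ 2_\II^{-2}&n\leq2&n\leq4\\ \hline
2_t^{\epsilon n}&n=1&n\leq3&n\leq5\\
&n=2,\ t=2\bmod4&n=4,\ \epsilon e(t/8)\neq1&n=6,\ t=2\bmod4\\
&n=3,\ \epsilon\leg t2=-1&&\\ \hline
C\oplus4_s^{\pm1}&n\leq1&n\leq3&n\leq5\\
C\oplus4_s^{\pm2}&\text{none}&n\leq1&n\leq3\\
C\oplus4_s^{\pm3}&\text{none}&\text{none}&n\leq1
\end{array}
\]

\begin{prp}\label{prp:lists}
A discriminant form $D$ is of small type if and only if $V_p(D)$ is small for every prime $p$.
\end{prp}
\begin{proof}
We may assume that $D$ is a $p$-group.

Let $p$ be odd. Write $D=p^{\pm n}\oplus B$, where $B$ is the sum of the components of exponent greater than $p$ and has rank $r$. Then $V_p(D)\cong p^{\pm n}\oplus O^r$. This space is small if and only if $n+2r\leq5$, or $r=2$ and $p^{\pm n}$ is the anisotropic plane $p^{-\epsilon2}$, where $\epsilon=\leg{-1}{p}$. Sorting by the rank $n+r$ gives (i) to (iv). For (iii) note that $p^{\pm n}$ has an orthogonal summand $p^{-\epsilon2}$ whenever $n\geq3$.

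Let $p=2$. Then $V_2(D)\cong Y\oplus O^r$ with $Y=V_2(A)$. So $V_2(D)$ is small if and only if $j=3-r$ is positive and
\begin{equation}\label{eq:alt}
\delta(Y)\leq2j-1\qquad\text{or}\qquad Y\cong O^{j-1}\oplus E.
\end{equation}
We have to show that this is equivalent to $A\in\mathcal D_j$.

If $C=2_\II^{\epsilon n}$, then $V_2(C)=C$ has a non-degenerate bilinear form. If $C=2_t^{\epsilon n}$, take an orthogonal basis $\gamma_1,\dots,\gamma_n$ with norms $t_i/4$. Adding $4$ to one $t_i$ replaces $(\epsilon,t)$ by $(-\epsilon,t+4)$, which affects no condition in the table. So we can assume that $t_i=\pm1$ and $\epsilon=+1$. The space $V_2(C)$ consists of the sums of an even number of the $\gamma_i$. It is the orthogonal complement of $\omega=\sum\gamma_i$, and $\q(\omega)=t/4$. Hence it has dimension $n-1$, and the kernel of its bilinear form is $\langle\omega\rangle$ for even $n$ and $0$ for odd $n$.

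The component $4_s^{\pm m}$ contributes to $Y$ an orthogonal summand of dimension $m$ on which $b=0$. If $m\geq1$, then $Q$ does not vanish on this summand. It is then a non-zero linear form on the kernel of $b$ in $Y$, so $\rad Y$ has codimension $1$ in that kernel. Altogether
\[ \delta(Y)=\begin{cases}
2\lfloor n/2\rfloor+2m-1&\text{if }m\geq1,\\
n-1&\text{if }m=0\text{ and }C=2_t^{\epsilon n}\text{ with }4\nmid t,\\
n&\text{otherwise.}
\end{cases} \]
For $m\geq1$ the inequality in (\ref{eq:alt}) therefore says that $n\leq2(j-m)+1$. For $m=0$ it says that $n\leq2j-1$, or that $C=2_t^{\epsilon n}$ with $n=2j$ and $t=2\bmod4$. This gives exactly the entries of the table other than
\begin{equation}\label{eq:rest}
2_\II^{-2},\ 2_{\pm3}^{+3}\in\mathcal D_1\qquad\text{and}\qquad2_4^{+4}\in\mathcal D_2.
\end{equation}

If $Y\cong O^{j-1}\oplus E$, then $\delta(Y)$ is even, so $m=0$ and $\dim\rad Y\leq1$. Comparing dimensions leaves $2_\II^{\pm2}$ and $2_t^{+3}$ for $j=1$, and $2_t^{+4}$ with $4\mid t$ for $j=2$. We have $2_\II^{+2}=U$ and $2_\II^{-2}=E$. In the other two cases the non-zero classes of $Y/\rad Y$ are those of the elements $\gamma_i+\gamma_{i'}$ with $i\neq i'$, which have norm $(t_i+t_{i'})/4$. So $Y/\rad Y\cong E$ if and only if all $t_i$ are equal. Thus the second alternative in (\ref{eq:alt}) gives exactly the entries (\ref{eq:rest}).
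\end{proof}

We can now deduce M\"uller's theorem.

\begin{thm}\label{thm:main}
For every discriminant form $D$ and every $k\in\frac12\Z$ we have
\[ \mathrm{M}_k(D)=\sum_H\uparrow_H\bigl(\mathrm{M}_k(H^\bot/H)\bigr), \]
where $H$ runs through the isotropic subgroups of $D$ with $H^\bot/H$ of small type. If $D$ itself is of small type, then some modular form for $D$ is not old.
\end{thm}
\begin{proof}
By Proposition \ref{prp:reduction}, Theorem \ref{thm:span} and Proposition \ref{prp:lists}, a modular form which is not old exists if and only if $D$ is of small type. This contains the second statement.

We prove the first by induction on $|D|$. If $D$ is of small type, the term $H=0$ gives all of $\mathrm{M}_k(D)$. Otherwise every $F\in\mathrm{M}_k(D)$ is a sum of forms $\uparrow_H(F_H)$ with $H\neq0$. Since $|H^\bot/H|<|D|$, each $F_H$ is a sum of lifts $\uparrow_{K/H}(F_{H,K})$ with $K^\bot/K$ of small type. By (\ref{eq:trans}), $F$ is the sum of the forms $\uparrow_K(F_{H,K})$.
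\end{proof}

\end{document}
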